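\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\wti}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\AC}{\mathrm{AC}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Local Uniqueness from the Born Series]{Local Uniqueness for
Matrix-Valued Schr\"odinger and Dirac-Type Operators from the Born Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\frac{d^2}{dx^2}I_m+Q$ be self-adjoint in $L^2(\bbR)^m$, with $Q$
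locally integrable, and let $g(z,x)$ be its diagonal Green's matrix.
Gesztesy, Kiselev, and Makarov showed that $Q$ is determined on
$[x_0-a,x_0+a]$ once $g(z,x_0)$ and $g'(z,x_0)$ are known along a nonreal ray
up to errors $O(e^{-2\Im(z^{1/2})a})$. We give a short, self-contained proof.
After $Q$ is cut off, the linear term in the Born series of these data
dominates the sum of all later terms, and a weighted $L^1$-distance $S$
between two potentials with the same data satisfies $S\le\frac79S$. The proof
needs no Weyl--Titchmarsh theory, no matrix equations, and no
Borg--Marchenko theorem. It also yields the Dirac-type version of the result,
for locally integrable coefficients and a single ray.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Uniqueness theorems for one-dimensional Schr\"odinger and Dirac-type operators
are usually proved by recovering half-line Weyl--Titchmarsh functions from the
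given data. For matrix-valued coefficients this takes a good deal of
preparation, since Weyl--Titchmarsh theory is more involved and the matrices to
be recovered do not commute. The purpose of this paper is to show that none of
this preparation is needed when the data are diagonal Green's matrices.

We first recall the half-line results. Borg \cite{Bo52} and Marchenko
\cite{Ma50} proved that a scalar potential is determined by its
Weyl--Titchmarsh function. The local form of their theorem, in which
exponentially close Weyl--Titchmarsh functions force the potentials to agree on
an interval, was discovered by Simon \cite{Si99}. Gesztesy and Simon
\cite{GS00} reproved it with transformation operators and extended it to
matrix-valued potentials. The shortest proof known to us is that of Bennewitz
\cite{Be01}; it was adapted to Dirac-type systems by Clark and Gesztesy
\cite{CG02} and is still the model in recent work such as \cite{PS25}. For
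further Dirac-type results, including ones that use a single ray, see
\cite{FKRS12}, \cite{GSa19}, and the references there.

Our subject is the following pair of whole-line theorems of Gesztesy, Kiselev,
and Makarov \cite[Theorems~1.1 and 1.2]{GKM02}. Let $H$ be a self-adjoint
realization of $-\frac{d^2}{dx^2}I_m+Q$ in $L^2(\bbR)^m$, where
$Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$. Put $g(z,x)=(H-z)^{-1}(x,x)$ for $z$
in the open upper half-plane $\bbC_+$, and $g'=\partial g/\partial x$.

\begin{theorem}\label{t1.1}
For any $x_0\in\bbR$, the functions $g(\,\cdot\,,x_0)$ and
$g'(\,\cdot\,,x_0)$ on $\bbC_+$ determine $Q$ a.e.\ on $\bbR$.
\end{theorem}

This follows by letting $a\to\infty$ in the local statement, which is the
principal result of \cite{GKM02} (cf.\ Theorem~\ref{t3.2} below). Throughout,
$|\cdot|$ denotes the Euclidean norm of a vector and the operator norm of a
matrix, and $\Im(z^{1/2})>0$.

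\begin{theorem}\label{t1.2}
Let $H_1,H_2$ be two such operators, with potentials $Q_j$ and diagonal Green's
matrices $g_j$, and let $x_0\in\bbR$, $a>0$. Suppose that
\begin{equation}\label{1.1}
|g_1(z,x_0)-g_2(z,x_0)|+|g_1'(z,x_0)-g_2'(z,x_0)|
=O\big(e^{-2\Im(z^{1/2})a}\big)
\end{equation}
as $z\to\infty$ on some ray with $0<\arg(z)<\pi$. Then $Q_1=Q_2$ a.e.\ on
$[x_0-a,x_0+a]$.
\end{theorem}

The proof in \cite{GKM02} has three layers. One constructs the half-line
Weyl--Titchmarsh matrices $M_\pm$ and imports their high-energy asymptotics
from \cite{CG01}. One then derives a Sylvester equation for $M_\pm$ from their
Riccati equation and solves it by a contour integral. Finally one applies the
local Borg--Marchenko theorem of \cite{GS00} on each half-line. Bennewitz's
argument shortens the third layer but leaves the first two in place.

The proof below has none of these layers. Its idea is as follows. Take $x_0=0$
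and $z=-k^2$. To first order in $Q$, the matrix $g$ sees the even part of $Q$
and $g'$ sees the odd part, so that
\begin{equation}\label{1.2}
k\big[I_m-2kg(z,0)\mp g'(z,0)\big]
=\int_0^\infty dr\,e^{-2kr}Q(\pm r)+\text{higher powers of $Q$}.
\end{equation}
Each further power of $Q$ comes with a factor $(2k)^{-1}$, and we choose a norm
on Laplace transforms in which this makes the remainder a strict contraction.
The behavior of $Q$ at infinity and the boundary conditions there enter only
through the bound $\|(H-z)^{-1}\|\le1/\Im(z)$. Apart from the basic facts on
ordinary differential operators recalled at the start of Sections~\ref{s2} and
\ref{s4}, we quote only the Phragm\'en--Lindel\"of and Liouville theorems and
the injectivity of the Fourier transform.

Several ingredients are borrowed. Cutting off the potential and appealing to a
uniqueness lemma for Laplace transforms is the plan of \cite{GS00}, and
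Lemma~\ref{l3.1} is a variant of \cite[Lemma~A.2.1]{Si99}. Simon
\cite[Sect.~2]{Si99} wrote the Born terms of the scalar half-line $m$-function
as Laplace transforms and estimated them by telescoping and a path-length
inequality, as we do. He used this to construct his $A$-function, and obtained
uniqueness from a differential equation for $A$. Killip and Vi\c{s}an
\cite[Sect.~2]{KV19} invert $Q\mapsto g$ perturbatively in the different
situation where $z$ is fixed and $x$ varies. Producing a contraction by an
exponential weight is a device of Bielecki \cite{Bi56}. Our contribution is to
observe that such an estimate, applied to the combinations \eqref{1.2}, proves
the theorem outright, and that a finite-rank argument justifies the cutoff.

Section~\ref{s2} contains the Born series and the cutoff lemma, and
Section~\ref{s3} completes the proof of Theorems~\ref{t1.1} and \ref{t1.2}.
Section~\ref{s4} proves their Dirac-type counterparts
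\cite[Theorems~3.7\,(ii) and 3.8\,(ii)]{GKM02} under weaker hypotheses. We do
not discuss the separate results of \cite{GKM02} on Jacobi operators.

\section{Green's Matrices of Matrix-Valued Schr\"odinger Operators}\label{s2}

In this section we expand the Green's matrix for a compactly supported
potential and reduce the general case to that one. Here and in Section~\ref{s3}
we assume the following.

\begin{hypothesis}\label{h2.1}
Let $m\in\bbN$, $Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$, and
$\tau u=-u''+Qu$. Let $H$ be any self-adjoint restriction of the maximal
operator, which acts by $\tau$ on
\[
\{u\in L^2(\bbR)^m\mid u,u'\in\AC_{\loc}(\bbR)^m,\ \tau u\in L^2(\bbR)^m\}.
\]
\end{hypothesis}

For nonreal $z$, the resolvent of $H$ has a continuous integral kernel
$G(z,x,y)$, and $g(z,x)=G(z,x,x)$. If $Q$ has compact support, the maximal
operator is itself self-adjoint. (An $L^2$-solution of $\tau u=zu$ is then a
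decaying exponential near $\pm\infty$, and integration by parts gives
$\Im(z)\|u\|^2=0$.)

We translate $x_0$ to $0$ and fix $a>0$. We put $k=-iz^{1/2}$, so that
$z=-k^2$ and $\Re(k)=\Im(z^{1/2})$. A ray in $\bbC_+$ becomes a ray in the open
right half of the $k$-plane.

\begin{definition}\label{d2.2}
Fix a ray $\arg(k)=\varphi$ with $|\varphi|<\pi/2$. A function of $k$ is called
\emph{negligible} if, for every $b\in(0,a)$, it is $O(e^{-2b\Re(k)})$ as
$k\to\infty$ on this ray.
\end{definition}

Negligible functions remain negligible when multiplied by powers of $k$.

For $t=(t_1,\dots,t_n)\in\bbR^n$ we abbreviate $Q[t]=Q(t_1)\cdots Q(t_n)$ and
write
\begin{equation}\label{2.1}
L(x,t,y)=|x-t_1|+|t_1-t_2|+\dots+|t_n-y|
\end{equation}
for the length of the path $x,t_1,\dots,t_n,y$. For $n=0$ there is no
integration, $Q[t]=I_m$, and $L=|x-y|$.

\begin{lemma}\label{l2.3}
Assume Hypothesis~\ref{h2.1}, with $Q$ of compact support and
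$\int_\bbR dx\,|Q(x)|\le q$. For nonreal $z$ with $|k|\ge q$,
\begin{equation}\label{2.2}
G(z,x,y)=\frac1{2k}\sum_{n=0}^\infty(-2k)^{-n}
\int_{\bbR^n}dt\,e^{-kL(x,t,y)}Q[t].
\end{equation}
The series for $g$ may be differentiated term by term, and
\begin{equation}\label{2.3}
|\partial_x^\alpha\partial_y^\beta G(z,x,y)|
\le|k|^{\alpha+\beta-1}e^{-\Re(k)|x-y|},
\quad x\ne y,\ \ \alpha,\beta\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{2.2} by $\Gamma$. Since $L\ge|x-y|$, its
$n$th term is bounded by $2^{-n-1}|k|^{-1}e^{-\Re(k)|x-y|}$. A derivative in
$x$ or in $y$ only multiplies the integrand by $\pm k$. This gives the uniform
convergence of the series and of the differentiated series, as well as
\eqref{2.3} for $\Gamma$. Moreover, $\Gamma=G_0-G_0Q\Gamma$, where
$G_0=(2k)^{-1}e^{-k|x-y|}I_m$ is the free Green's matrix. So for
$f\in L^2(\bbR)^m$, the function $u=\Gamma f\in L^2\cap L^\infty$ satisfies
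$u=G_0(f-Qu)$, and hence $(\tau-z)u=f$. As $H$ is the maximal operator,
$u=(H-z)^{-1}f$.
\end{proof}

\begin{lemma}\label{l2.4}
Assume Hypothesis~\ref{h2.1}. Let $\wti Q$ equal $Q$ on $(-a,a)$ and $0$
elsewhere, and let $\wti H,\wti G,\wti g$ correspond to $\wti Q$. Then
$g(z,0)-\wti g(z,0)$ and $g'(z,0)-\wti g\,'(z,0)$ are negligible along every
ray with $0<\arg(z)<\pi$.
\end{lemma}

\begin{proof}
Let $T$ be the compression of $(H-z)^{-1}-(\wti H-z)^{-1}$ to
$L^2((-a,a))^m$, so that $\|T\|\le2/\Im(z)$. Since $Q=\wti Q$ on $(-a,a)$, the
range of $T$ consists of solutions of $\tau u=zu$ on that interval, and the
range of $T^*$ consists of solutions of $\tau v=\bar zv$. Thus $T$ has rank
$r\le2m$, and its singular value decomposition reads
\begin{equation}\label{2.4}
G(z,x,y)-\wti G(z,x,y)=\sum_{p=1}^{r}s_p\,u_p(x)v_p(y)^*,\quad x,y\in(-a,a),
\end{equation}
where $0<s_p\le2/\Im(z)$ and $u_p,v_p$ are such solutions of norm one in
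$L^2((-a,a))^m$.

Let $0<b<a$ and choose $\chi\in C_0^\infty((-a,a))$ with $\chi=1$ on $[-b,b]$.
For $u=u_p$ one has $(\wti H-z)(\chi u)=\chi''u-2(\chi'u)'$. Applying
$(\wti H-z)^{-1}$ and integrating by parts gives
\begin{equation}\label{2.5}
u(x)=\int_{b\le|y|<a}dy\,\big[\chi''(y)\wti G(z,x,y)
+2\chi'(y)\partial_y\wti G(z,x,y)\big]u(y),\quad|x|<b.
\end{equation}
By \eqref{2.3} and the Cauchy--Schwarz inequality,
$|u_p(0)|+|u_p'(0)|\le C|k|e^{-b\Re(k)}$ for large $|k|$, with $C$ depending
only on $\chi$. Replacing $k$ by $\bar k$ gives the same bound for $v_p$. By
\eqref{2.4}, both differences in question are therefore
$O\big(|k|^2e^{-2b\Re(k)}/\Im(z)\big)$, and $|k|^2/\Im(z)$ is constant on the
ray.
\end{proof}

\section{Uniqueness Results for Schr\"odinger Operators}\label{s3}

In this section we introduce the norm mentioned after \eqref{1.2} and prove
Theorems~\ref{t1.1} and \ref{t1.2}.

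For $\sigma>0$, let $\calL_\sigma$ consist of the Laplace transforms $F$ of
matrix-valued measures $\mu$ on $[0,\infty)$ such that
\begin{equation}\label{3.1}
F(k)=\int d\mu(s)\,e^{-ks}\ \text{ for }\Re(k)\ge\sigma,\qquad
\|F\|_\sigma:=\int d|\mu|(s)\,e^{-\sigma s}<\infty.
\end{equation}
By Fourier uniqueness $F$ determines $\mu$. Hence $\calL_\sigma$ is a Banach
space, and $|F(k)|\le\|F\|_\sigma$. For measurable $f$ and $\ell\ge0$ one has
\begin{equation}\label{3.2}
\bigg\|\int_{\bbR^n}dt\,e^{-k\ell(t)}f(t)\bigg\|_\sigma
\le\int_{\bbR^n}dt\,e^{-\sigma\ell(t)}|f(t)|,\qquad
\|k^{-1}F\|_\sigma\le\sigma^{-1}\|F\|_\sigma.
\end{equation}
Indeed, the first function is the transform of the image of $f(t)\,dt$ under
$\ell$, and the second is the transform of $\mu([0,s])\,ds$.

\begin{lemma}[cf.\ {\cite[Lemma~A.2.1]{Si99}}]\label{l3.1}
Let $W\in L^1((0,a))^{m\times m}$ and $E\in\calL_\sigma$. If
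$F(k)=\int_0^adr\,e^{-2kr}W(r)+E(k)$ is negligible, then
\begin{equation}\label{3.3}
\int_0^adr\,e^{-2\sigma r}|W(r)|\le\|E\|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the measure of $F$ and let $0<b<a$. The function
$f(k)=\int_{[0,2b)}d\mu(s)\,e^{k(2b-s)}$ is entire of exponential type, is
bounded for $\Re(k)\le0$, and tends to $0$ as $k\to-\infty$. For
$\Re(k)\ge\sigma$ it differs from $e^{2bk}F(k)$ by at most
$e^{2b\sigma}\|F\|_\sigma$, so it is bounded on the ray as well. The ray
divides the right half-plane into two sectors of opening less than $\pi$. By
the Phragm\'en--Lindel\"of theorem, a function of exponential type that is
bounded on the sides of such a sector is bounded inside it. Liouville's theorem
now gives $f=0$, and Fourier uniqueness gives $\mu=0$ on $[0,2b)$. Since $b<a$
is arbitrary, the measures of the two summands of $F$ cancel on $[0,2a)$.
Comparing their weighted variations there yields \eqref{3.3}.
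\end{proof}

We can now prove Theorem~\ref{t1.2}, with a slightly weaker hypothesis that is
also necessary.

\begin{theorem}\label{t3.2}
Suppose $H_1,H_2$ satisfy Hypothesis~\ref{h2.1}, let $x_0\in\bbR$, $a>0$, and
fix a ray with $0<\arg(z)<\pi$. Then $g_1(z,x_0)-g_2(z,x_0)$ and
$g_1'(z,x_0)-g_2'(z,x_0)$ are both negligible if and only if $Q_1=Q_2$ a.e.\ on
$[x_0-a,x_0+a]$.
\end{theorem}

\begin{proof}
Take $x_0=0$. By Lemma~\ref{l2.4} we may assume that $Q_1$ and $Q_2$ vanish
outside $(-a,a)$, which settles the ``if'' part. For the converse, choose
$q>0$ with $\int_\bbR dx\,|Q_j(x)|\le q$, $j=1,2$, and put
\begin{equation}\label{3.4}
\sigma=2q,\qquad V=Q_1-Q_2,\qquad S=\int_{-a}^adx\,e^{-2\sigma|x|}|V(x)|.
\end{equation}
For $t\in\bbR^n$, $n\ge1$, let
\[
\ell(t)=L(0,t,0),\qquad
w_\pm(t)=\tfrac12\pm\tfrac14\big(\sgn(t_1)+\sgn(t_n)\big).
\]
Since $\partial_xL(x,t,x)|_{x=0}=-\sgn(t_1)-\sgn(t_n)$ for a.e.\ $t$,
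Lemma~\ref{l2.3} gives
\[
2kg_j(z,0)\pm g_j'(z,0)=I_m+2\sum_{n=1}^\infty(-2k)^{-n}
\int_{\bbR^n}dt\,w_\pm(t)e^{-k\ell(t)}Q_j[t].
\]
For $n=1$ one has $\ell(t)=2|t|$, and $w_\pm$ is a.e.\ the indicator function
of $\{\pm t>0\}$. Subtracting the formulas for $j=1,2$ and multiplying by $-k$,
we see that the two functions
\begin{equation}\label{3.5}
\int_0^adr\,e^{-2kr}V(\pm r)+E_\pm(k)
\end{equation}
are negligible, where
\begin{equation}\label{3.6}
E_\pm(k)=\sum_{n=2}^\infty(-2k)^{1-n}
\int_{\bbR^n}dt\,w_\pm(t)e^{-k\ell(t)}\big(Q_1[t]-Q_2[t]\big).
\end{equation}

To estimate $E_\pm$, write
\begin{equation}\label{3.7}
Q_1[t]-Q_2[t]=\sum_{p=1}^n
Q_1(t_1)\cdots Q_1(t_{p-1})\,V(t_p)\,Q_2(t_{p+1})\cdots Q_2(t_n).
\end{equation}
A path from $0$ to $0$ through $t_p$ has length $\ell(t)\ge2|t_p|$. Using this
in the $p$th summand of \eqref{3.7} gives
\begin{equation}\label{3.8}
\int_{\bbR^n}dt\,e^{-\sigma\ell(t)}\big|Q_1[t]-Q_2[t]\big|\le nq^{n-1}S.
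\end{equation}
By \eqref{3.2}, the series \eqref{3.6} therefore converge in $\calL_\sigma$. We
apply Lemma~\ref{l3.1} to both functions \eqref{3.5} and add the results. Since
$w_\pm\ge0$ and $w_++w_-=1$,
\begin{equation}\label{3.9}
S\le\|E_+\|_\sigma+\|E_-\|_\sigma
\le\sum_{n=2}^\infty n\Big(\frac q{2\sigma}\Big)^{n-1}S
=\sum_{n=2}^\infty\frac n{4^{n-1}}\,S=\frac79\,S.
\end{equation}
Hence $S=0$, that is, $Q_1=Q_2$ a.e.\ on $[-a,a]$.
\end{proof}

Condition \eqref{1.1} implies that both differences are negligible, so
Theorem~\ref{t1.2} follows. If the data coincide on $\bbC_+$, then \eqref{1.1}
holds for every $a>0$, which proves Theorem~\ref{t1.1}.

\section{Matrix-Valued Dirac-Type Operators}\label{s4}

In this section we apply the same argument to Dirac-type operators. Their Born
series contains no factors $k^{-1}$. The required smallness comes instead from
the fact that only paths which turn around at every vertex contribute.

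\begin{hypothesis}\label{h4.1}
Let $B_{1,1},B_{1,2}\in L^1_{\loc}(\bbR)^{m\times m}$ be self-adjoint a.e., put
\begin{equation}\label{4.1}
J=\begin{pmatrix}0&-I_m\\I_m&0\end{pmatrix},\qquad
B=\begin{pmatrix}B_{1,1}&B_{1,2}\\B_{1,2}&-B_{1,1}\end{pmatrix},
\end{equation}
and let $D=J\frac d{dx}-B$ on its maximal domain in $L^2(\bbR)^{2m}$.
\end{hypothesis}

The operator $D$ is self-adjoint (see, e.g., \cite[Sect.~2]{CG02}), and the
kernel $K(z,x,y)$ of its resolvent is continuous except for a jump at $x=y$. We
write
\[
M(z)=\tfrac12\big[K(z,x_0,x_0+0)+K(z,x_0,x_0-0)\big]
\]
and denote the $m\times m$ blocks of $M$ by $M_{1,1},\dots,M_{2,2}$. Given
constant matrices $C_1,C_2\in\bbC^{m\times m}$, our data are
\begin{equation}\label{4.2}
g=M_{1,1},\qquad h=M_{1,2}(z-C_1)+(z-C_1)M_{2,1}+gC_2+C_2g.
\end{equation}
These include the data of \cite{GKM02}. There $x_0$ is a Lebesgue point of $B$,
and $g'(z,x_0)$ is defined as $gM_+(z-C_1)+(z-C_1)M_-g+gC_2+C_2g$ with
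$C_1=B_{1,1}(x_0)$ and $C_2=B_{1,2}(x_0)$. In the notation of that paper,
$gM_+=M_{1,2}-\frac12I_m$ and $M_-g=M_{2,1}+\frac12I_m$, so $g'(z,x_0)=h(z)$.

We again take $x_0=0$. We now put $k=-iz$, so that $\Re(k)=\Im(z)$, and use
Definition~\ref{d2.2} with this $k$. Let $Z_n(x,y)$ be the set of $t\in\bbR^n$
for which the steps of the path $x,t_1,\dots,t_n,y$ alternate in direction.

\begin{lemma}\label{l4.2}
Let $0\le\beta\in L^1(\bbR)$. There is a nonincreasing function
$\theta(\sigma)$, tending to $0$ as $\sigma\to\infty$, such that
\begin{equation}\label{4.3}
\int_{Z_n(x,y)}dt\,e^{-\sigma L(x,t,y)}\beta[t]
\le2\theta(\sigma)^ne^{-\sigma|x-y|},\quad x,y\in\bbR,\ n\ge0,\ \sigma>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $q=\int_\bbR ds\,\beta(s)$ and
$\eta=\sup_{x}\int_\bbR ds\,e^{-2\sigma|x-s|}\beta(s)\le q$. Splitting the
integral at $|x-s|=\delta$, with $\delta$ small, shows that $\eta\to0$ as
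$\sigma\to\infty$. We take $\theta=(q\eta)^{1/2}$.

We may assume $n\ge1$ and, by symmetry, $x\le y$. Fix one of the two possible
directions of the first step. Then $L-|x-y|$ is twice the total length of the
leftward steps. There are $r\ge n/2$ such steps, no two of them share a vertex,
and each has an endpoint among $t_1,\dots,t_n$. Integrating first over one such
endpoint for each leftward step, and then over the remaining variables, gives
the bound $e^{-\sigma|x-y|}\eta^rq^{n-r}\le e^{-\sigma|x-y|}\theta^n$.
\end{proof}

Let $\Pi_\pm=\frac12(I_{2m}\pm iJ)$. These are complementary orthogonal
projections, and $B\Pi_\pm=\Pi_\mp B$ because $BJ=-JB$. The next lemma replaces
Lemmas~\ref{l2.3} and \ref{l2.4}.

\begin{lemma}\label{l4.3}
Assume Hypothesis~\ref{h4.1}.\\
$(i)$ If $B$ has compact support and $\Re(k)$ is sufficiently large, then
$|K(z,x,y)|\le4e^{-\Re(k)|x-y|}$ and, with $\ell(t)=L(0,t,0)$,
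\begin{equation}\label{4.4}
M(z)=\frac i2I_{2m}+\sum_{n=1}^\infty i^{n+1}
\int_{Z_n(0,0)}dt\,e^{-k\ell(t)}\,\Pi_{-\sgn(t_1)}B[t].
\end{equation}
$(ii)$ Let $\wti B$ equal $B$ on $(-a,a)$ and $0$ elsewhere, and let
$\wti D,\wti K,\wti M$ correspond to $\wti B$. Then $M-\wti M$ is negligible
along every ray with $0<\arg(z)<\pi$.
\end{lemma}

\begin{proof}
$(i)$ The free kernel is $K_0(x,y)=ie^{-k|x-y|}\Pi_{\sgn(x-y)}$. Since
$\Pi_\pm B\Pi_\pm=0$ and $\Pi_\pm B\Pi_\mp=\Pi_\pm B$, the kernel of
$K_0(BK_0)^n$, $n\ge1$, is
\[
i^{n+1}\int_{Z_n(x,y)}dt\,e^{-kL(x,t,y)}\,\Pi_{\sgn(x-t_1)}B[t].
\]
It is continuous in $(x,y)$ by dominated convergence. Apply Lemma~\ref{l4.2}
with $\beta=|B|$ and $\theta(\Re(k))\le\frac12$. Then
$\Gamma=\sum_{n\ge0}K_0(BK_0)^n$ converges uniformly, is bounded by
$4e^{-\Re(k)|x-y|}$, and satisfies $\Gamma=K_0+K_0B\Gamma$. As in
Lemma~\ref{l2.3} it follows that $\Gamma=K$, which proves $(i)$.

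$(ii)$ The argument leading to \eqref{2.4} gives
$M-\wti M=\sum_{p=1}^rs_pu_p(0)v_p(0)^*$, where $r\le2m$, $0<s_p\le2/\Im(z)$,
and $u_p,v_p$ are normalized solutions on $(-a,a)$ of $Ju'-Bu=zu$ and
$Jv'-Bv=\bar zv$. With $\chi$ as in \eqref{2.5},
$(\wti D-z)(\chi u_p)=\chi'Ju_p$. By $(i)$,
\[
u_p(0)=\int_{b\le|y|<a}dy\,\chi'(y)\wti K(z,0,y)Ju_p(y)
=O\big(e^{-b\Re(k)}\big).
\]
The same bound holds for $v_p(0)$, since
$\wti K(\bar z,0,y)=\wti K(z,y,0)^*$.
\end{proof}

The Dirac-type analog of Theorem~\ref{t3.2} is as follows.

\begin{theorem}\label{t4.4}
Suppose $B_1,B_2$ satisfy Hypothesis~\ref{h4.1}, let $x_0\in\bbR$, $a>0$, and
fix a ray with $0<\arg(z)<\pi$. Define $g_j,h_j$ by \eqref{4.2}, with the same
$C_1,C_2$ for $j=1,2$. Then $g_1-g_2$ and $h_1-h_2$ are both negligible if and
only if $B_1=B_2$ a.e.\ on $[x_0-a,x_0+a]$. In particular, $C_1$, $C_2$, and
the functions $g,h$ on $\bbC_+$ determine $B$ a.e.\ on $\bbR$.
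\end{theorem}

\begin{proof}
Take $x_0=0$. By Lemma~\ref{l4.3}\,$(ii)$ we may assume that $B_1$ and $B_2$
vanish outside $(-a,a)$, which settles the ``if'' part. For the converse, put
\[
V=B_1-B_2,\qquad S(\sigma)=\int_{-a}^adx\,e^{-2\sigma|x|}|V(x)|.
\]
Let $N=\sum_{n\ge1}N^{(n)}$ be the difference of the series \eqref{4.4} for
$B_1$ and $B_2$. Telescope $B_1[t]-B_2[t]$ as in \eqref{3.7}, and in the $p$th
summand cut the path at $t_p$. Both pieces alternate, so \eqref{3.2} and
Lemma~\ref{l4.2} with $\beta=|B_1|+|B_2|$ give
\begin{equation}\label{4.5}
\|N^{(n)}\|_\sigma\le4n\,\theta(\sigma)^{n-1}S(\sigma),\quad n\ge1.
\end{equation}

The linear term is
$N^{(1)}=-\int_0^adr\,e^{-2kr}\big[\Pi_-V(r)+\Pi_+V(-r)\big]$, and
\[
\Pi_\mp V=\frac12\begin{pmatrix}U_\pm&\mp iU_\pm\\
\mp iU_\pm&-U_\pm\end{pmatrix},\qquad U_\pm=V_{1,1}\pm iV_{1,2}.
\]
Since $V_{1,1}$ and $V_{1,2}$ are self-adjoint,
$|V|\le|V_{1,1}|+|V_{1,2}|\le2|U_\pm|$. The linear maps
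$\lambda_\pm(X)=X_{1,1}\pm\frac i2(X_{1,2}+X_{2,1})$ satisfy
$\lambda_\pm(\Pi_\mp V)=U_\pm$ and $\lambda_\pm(\Pi_\pm V)=0$. By \eqref{4.2},
$h_1-h_2=ik(N_{1,2}+N_{2,1})+\Lambda(N)$, where $\Lambda$ is a linear map
depending only on $C_1$ and $C_2$. Hence
\begin{equation}\label{4.6}
-(g_1-g_2)\mp\frac{h_1-h_2}{2k}
=\int_0^adr\,e^{-2kr}U_\pm(\pm r)+E_\pm(k),
\end{equation}
where
\[
E_\pm=-\sum_{n=2}^\infty\lambda_\pm\big(N^{(n)}\big)\mp\frac{\Lambda(N)}{2k}.
\]
The left-hand side of \eqref{4.6} is negligible. Once
$\theta(\sigma)\le\frac12$, Lemma~\ref{l3.1}, \eqref{3.2}, and \eqref{4.5}
therefore give
\[
S(\sigma)\le2\big(\|E_+\|_\sigma+\|E_-\|_\sigma\big)
\le C\big(\theta(\sigma)+\sigma^{-1}\big)S(\sigma),
\]
with $C$ independent of $\sigma$. For large $\sigma$ this forces
$S(\sigma)=0$, so $B_1=B_2$ a.e.\ on $[-a,a]$. The last assertion follows by
letting $a\to\infty$.
\end{proof}

Theorem~\ref{t4.4} contains \cite[Theorems~3.7\,(ii) and 3.8\,(ii)]{GKM02}. The
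assumption $B_1(x_0)=B_2(x_0)$ made there says precisely that $C_1$ and $C_2$
are the same for both operators. The local boundedness of $B_j$ and the second
ray required there are not needed.

\end{document}
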